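# The reflection principle for lightlike segments on maximal surfaces from a single formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akamine and Fujino proved that a maximal graph in Lorentz–Minkowski 3-space extends across a boundary lightlike segment joining two shrinking singularities, and that the extension is symmetric about the midpoint of the segment. We prove this by one substitution in the Poisson integral. The resulting formula is real analytic on the whole plane and, up to an additive constant, odd. Neither the Schwarz reflection principle nor any branch of the argument is needed. The same formula shows that the extension is an immersion along the segment.

## 1. The theorem and previous work

Let $\mathbb L^3$ be $\mathbb R^3$ with the metric $\langle\,,\rangle=dx^2+dy^2-dt^2$. A parametrized surface $F(p,q)$ has *zero mean curvature* if

$$
\det\bigl(F_p,\ F_q,\ \langle F_q,F_q\rangle F_{pp}-2\langle F_p,F_q\rangle F_{pq}+\langle F_p,F_p\rangle F_{qq}\bigr)=0. \tag{1}
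$$

This is the equation $H=0$ with denominators cleared, so it also makes sense where the induced metric degenerates. A spacelike immersion satisfying (1) is *maximal*.

We work in the setting of [1, §2]. Let $\Sigma\subset\mathbb L^3$ be a maximal graph over a bounded Jordan domain in the $xy$-plane. As in [1, §2.2], an isothermal parametrization of $\Sigma$ by the unit disk $\mathbb D$ is written as the Poisson integral of a bounded map $\widehat X\colon\partial\mathbb D\to\mathbb L^3$.

Let $L\subset\partial\Sigma$ be an open lightlike segment with endpoints $a\ne b$. By definition [1, Definition 2.1], $L$ has *shrinking singularities at its endpoints* if there are $w_0\in\partial\mathbb D$ and $\varepsilon>0$ such that

$$
\widehat X(w_0e^{-i\varphi})=a,\qquad \widehat X(w_0e^{i\varphi})=b\qquad\text{for almost all }\varphi\in(0,\varepsilon). \tag{2}
$$

**Theorem** (Akamine–Fujino [1, Theorems 1 and 2.3]). *If $L$ has shrinking singularities at its endpoints, then $\Sigma$ extends across $L$ to a surface with zero mean curvature. The extension is invariant under the point symmetry at $c=(a+b)/2$, and it is maximal except along $L$.*

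*Precisely, there is a real analytic map $F\colon\mathbb R^2\to\mathbb L^3$ such that:*

1. *$F$ maps the half-plane $\{q>0\}$ diffeomorphically onto $\Sigma$;*
2. *$F$ maps the line $\{q=0\}$ diffeomorphically onto $L$;*
3. *$F(-p,-q)=2c-F(p,q)$;*
4. *$F$ is a maximal immersion on $\{q\neq0\}$ and satisfies (1) everywhere.*

**The known proof.** The only earlier proof I know is the one in [1]. Its analytic core is restated and reused in [2, Proposition 3.5]. It passes to the upper half-plane, places the jump (2) at the origin, and blows up the origin with polar coordinates. It then has four steps:

- split the Poisson integral into two harmonic measures and a remainder;
- write the harmonic measures as four argument terms, using two branches of $\arg$, and continue each term;
- use the boundary continuity of the remainder to continue it by Schwarz reflection;
- compute the symmetry from the transformation rules of these terms.

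The idea of opening the jump point into a line by a non-conformal change of parameters is due to [1], and I keep it.

**What is new.** We place the jump at infinity and use projective coordinates, in which the denominator of the Poisson kernel is at least $1$ on the whole plane. The Poisson integral then becomes formula (4) below, which already defines the whole extension and displays its symmetry. This replaces all four steps. Beyond calculus, the proof uses only the Möbius invariance of the Poisson integral, which [1] also uses, and the holomorphic dependence of an integral on parameters.

Section 2 is the complete proof of the Theorem. Section 3 is a supplement showing that $F$ is an immersion along $L$, a point that the proof in [1] does not address.

## 2. Proof of the Theorem

Parametrize $\Sigma$ by the upper half-plane $\mathbb H$ through the Möbius map $w=w_0(\zeta-i)/(\zeta+i)$, which sends $\infty$ to $w_0$. The parametrization becomes

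$$
X(\xi+i\eta)=\frac1\pi\int_{-\infty}^{\infty}\frac{\eta}{(\xi-s)^2+\eta^2}\,f(s)\,ds,
\qquad f(s)=\widehat X\Bigl(w_0\frac{s-i}{s+i}\Bigr). \tag{3}
$$

By (2), there is $R>0$ such that, almost everywhere, $f=a$ on $(R,\infty)$ and $f=b$ on $(-\infty,-R)$. Let $f_0$ equal $a$ on $(0,\infty)$ and $b$ on $(-\infty,0)$. Then $g=(f-f_0)/\pi$ is bounded and vanishes almost everywhere outside $[-R,R]$. For $(p,q)\in\mathbb R^2$ define

$$
\boxed{\,F(p,q)=c+\frac{a-b}{\pi}\arctan p+q\int_{-R}^{R}\frac{g(s)\,ds}{1+(p-qs)^2}.\,} \tag{4}
$$

This map is real analytic. Indeed, for complex $p,q$ with $|\operatorname{Im}p|+R|\operatorname{Im}q|<\frac12$, the denominator has real part greater than $\frac34$. There the integrand is holomorphic in $(p,q)$ and uniformly bounded, so the integral is holomorphic.

**Property 1.** The substitution $\xi+i\eta=(p+i)/q$ is a diffeomorphism from $\{q>0\}$ onto $\mathbb H$, and it gives

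$$
\frac{\eta}{(\xi-s)^2+\eta^2}=\frac{q}{1+(p-qs)^2}.
$$

This kernel has integral $\frac\pi2+\arctan p$ over $s>0$ and $\frac\pi2-\arctan p$ over $s<0$. Insert $f=f_0+\pi g$ in (3). The summand $f_0$ gives the first two terms of (4), and $\pi g$ gives the third. Hence $F(p,q)=X\bigl((p+i)/q\bigr)$ for $q>0$.

**Property 2.** We have $F(p,0)=c+\frac{a-b}{\pi}\arctan p$, which runs from $b$ to $a$ with nonzero derivative.

**Property 3.** Both nonconstant terms of (4) are odd in $(p,q)$.

**Property 4.** By Property 1, $F$ is a maximal immersion on $\{q>0\}$. Point symmetries are isometries of $\mathbb L^3$, so by Property 3 the same holds on $\{q<0\}$. Equation (1) then holds on $\{q=0\}$ by continuity. ∎

## 3. Supplement: the extension is regular along $L$

**Proposition.** *Write $F=(x,y,t)$. The Jacobian $J=x_py_q-x_qy_p$ vanishes nowhere on $\mathbb R^2$. Hence $F$ is an immersion, and near every parameter point it parametrizes a real analytic zero mean curvature graph over the $xy$-plane.*

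The proof is a sign-change argument of a familiar kind, in the spirit of Lewy's theorem on harmonic homeomorphisms [3]. That theorem is not used.

*Proof.* Since $\Sigma$ is a graph, $J\ne0$ on $\{q>0\}$, and so $J$ has constant sign there. By Property 3, $J(-p,-q)=J(p,q)$. It remains to treat $q=0$.

The vector $a-b$ is lightlike, so it is not vertical. After a rotation about the $t$-axis, we may assume that the horizontal part of $(a-b)/\pi$ is $(\lambda,0)$ with $\lambda>0$. Put $K(u)=1/(1+u^2)$, and let $c_2,g_2$ be the second components of $c,g$. The Taylor series of $K$ at a real point has radius of convergence at least $1$. So for $|q|<1/R$, formula (4) gives

$$
y=c_2+\sum_{n\ge0}\mu_nK^{(n)}(p)\,q^{n+1},
\qquad \mu_n=\frac1{n!}\int_{-R}^R(-s)^ng_2(s)\,ds.
$$

The $\mu_n$ are not all zero, because $J\neq0$ for $q>0$. Let $\mu_m$ be the first nonzero one. For fixed $p$, as $q\to0$,

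$$
\begin{aligned}
x_p&=\lambda K(p)+O(q), & x_q&=O(1),\\
y_p&=O(q^{m+1}), & y_q&=(m+1)\mu_mK^{(m)}(p)\,q^m+O(q^{m+1}).
\end{aligned}
$$

Therefore

$$
\lim_{q\to0^+}q^{-m}J(p,q)=(m+1)\lambda\mu_m\,K(p)\,K^{(m)}(p).
$$

Since $J$ has constant sign on $\{q>0\}$ and $K>0$, the function $K^{(m)}$ does not take both signs.

If $m\ge1$, however, $K^{(m-1)}$ is not identically zero and tends to $0$ at $\pm\infty$. It is therefore not monotone, and $K^{(m)}$ takes both signs. Hence $m=0$, and $J(p,0)=\lambda\mu_0K(p)^2\ne0$. The last assertion follows from the real analytic inverse function theorem. ∎

## 4. Two remarks

**The extension is exactly that of [1].** The half-plane coordinate of [1] may be taken to be $-1/\zeta=re^{i\theta}$. Then

$$
(p,q)=\Bigl(-\cot\theta,\ \frac r{\sin\theta}\Bigr).
$$

This is a real analytic diffeomorphism from the entire strip $\mathbb R\times(0,\pi)$ used in [1] onto $\mathbb R^2$. It turns the involution $(r,\theta)\mapsto(-r,\pi-\theta)$ of [1] into $(p,q)\mapsto(-p,-q)$. On $r=0$, formula (4) equals $b+(a-b)\theta/\pi$, as in [1, Remark 2.4]. Since (4) is derived componentwise, it also proves the scalar statement [2, Proposition 3.5].

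**Lightlike polygons.** Suppose that $f$ is a step function with finitely many jumps $f(s_j+)-f(s_j-)=\pi v_j$, as for the building blocks of the periodic surfaces in [1, §3]. The integral computed for Property 1 gives

$$
F(p,q)=c+\sum_j v_j\arctan(p-qs_j).
$$

For $q>0$ this is the classical expression of the Poisson integral of a step function as a sum of angles. For these surfaces, the reflection principle reduces to the fact that $\arctan$ is real analytic and odd.

For example, take $c=0$, the points $s_j=-1,0,1$, and the vectors $v_j=(1,0,1),\ (0,1,-1),\ (-1,0,1)$. With $A=\arctan(p+q)$, $B=\arctan p$ and $C=\arctan(p-q)$, we get

$$
(x,y,t)=(A-C,\ B,\ A-B+C).
$$

The identity $\tan A+\tan C=2\tan B$ becomes $\sin t=\cos x\sin y$. This is a translate of the spacelike Scherk surface $\cos t=\cos x\cos y$ discussed in [1, §2.4]. The line $q=0$ gives its lightlike segment $\{(0,B,B):|B|<\pi/2\}$.
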